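\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rs}{\rho^{\star}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Efficient estimation of the autocorrelation of an AR(1) process\\ with many change-points in the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the autocorrelation $\rs$ of an AR(1) process with a piecewise constant mean. The robust estimator of Chakar, Lebarbier, L\'evy-Leduc and Robin is asymptotically normal for Gaussian noise and a fixed number of change-points. Later results require either $o(\sqrt n)$ change-points or a bound on the jumps. We construct an estimator that is asymptotically normal with variance $1-\rho^{\star2}$, the variance of least squares with a known mean, as soon as the minimal segment length tends to infinity. It may do so at any speed, the jumps are arbitrary, and the innovations only need a finite variance. For Gaussian noise this condition on the minimal length is necessary. We also find the minimax rates when the number of change-points is proportional to $n$: they are $1/\log n$, $n^{-1/4}$ and $n^{-1/2}$ for minimal lengths one, two and at least three. In the last case, the asymptotic guarantees of any segmentation method using the true noise parameters are preserved when these parameters are estimated.
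\end{abstract}

\noindent\textbf{MSC:} 62M10, 62F12, 62F35, 62C20.\\
\textbf{Keywords:} autoregression, change-points, efficiency, minimax rates, robust estimation.

\section{Introduction}

Climate records, geodetic measurements and sequencing signals often combine shifts in level with serially correlated noise. Each feature hinders the study of the other. Shifts inflate the sample autocorrelation, while ignored autocorrelation produces false detections. The difficulty is greatest when shifts are frequent, as in nanopore sequencing \cite{LHNXD}.

Chakar, Lebarbier, L\'evy-Leduc and Robin \cite{CLLR} proposed to estimate the autocorrelation first, without locating the changes, and then to segment the decorrelated series. Their method rests on a central limit theorem \cite[Proposition 1]{CLLR} for a ratio of medians of differences. It is proved for Gaussian AR(1) noise and a fixed number $m$ of change-points, whose spacings are proportional to the sample size $n$. The method was extended to AR($p$) noise in \cite{Chakar}. Other segmentation procedures for autoregressive noise are given in \cite{RRRF} and \cite{CF}.

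Two lines of work let $m$ grow. In the first, the differences affected by a change are few enough to be neglected. The Yule--Walker estimator of Gallagher, Killick, Lund and Shi \cite{GKLS} is asymptotically normal when $m=o(\sqrt n)$, the jumps are bounded and the noise has four moments. The condition $m=o(\sqrt n)$ also appears in the recent work \cite{CH} on the noise variance. In the second line, the effect of the jumps is cancelled within a quadratic form of the data \cite{MS,TM}. Under a minimal segment length, Hao, Niu and Xiao \cite{HNX} obtain exactly unbiased estimators of the variance of independent noise, and Liu et al.\ \cite{LHNXD} treat the autocovariances of finitely dependent noise. There $m$ may be proportional to $n$, but the variance of the estimators grows with the sum of the squared jumps. The minimax theory of \cite{HNX} is restricted to unbiased quadratic estimators.

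We work with the model
\begin{equation}\label{eq:model}
y_i=\mu_i+\eta_i\quad(0\le i\le n),\qquad \eta_i=\rs\eta_{i-1}+\epsilon_i\quad(i\in\Z),
\end{equation}
where $|\rs|<1$, the process $(\eta_i)$ is stationary, and the $\epsilon_i$ are i.i.d.\ with mean zero and variance $\sigma^{\star2}\in(0,\infty)$. The vector $\mu\in\R^{n+1}$ is deterministic and may depend on $n$ in any way. Put $b_i=\mu_i-\mu_{i-1}$ for $1\le i\le n$. The nonzero $b_i$ are the \emph{jumps}, and $m(\mu)$ is their number. Let $s_\ell(\mu)$ be the number of segments, other than the first and the last, that have fewer than $\ell$ points, and let
\[
\M_n(\ell)=\{\mu: s_\ell(\mu)=0\},\qquad \M_n(\ell,m)=\{\mu\in\M_n(\ell): m(\mu)\le m\}.
\]
Thus $\mu\in\M_n(\ell)$ means that $b_ib_j=0$ whenever $0<|i-j|<\ell$. We never bound the jumps from above or from below, so they need not be detectable.

Our purpose is to determine how well $\rs$ can be estimated over these classes. For Gaussian noise the answer is as follows, with $0<c<1/2$ fixed.
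\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Minimal length & Number of changes & Best possible accuracy\\
\hline
$\ell\to\infty$ & unrestricted & $n^{-1/2}$, with limit law $\N(0,1-\rho^{\star2})$\\
$\ell\ge3$ fixed & unrestricted & $n^{-1/2}$, but not with this limit law\\
$\ell=2$ & at most $cn$ & $n^{-1/4}$\\
$\ell=1$ & at most $m\le cn$ & $n^{-1/2}+m/\{n\log(e+m^2/n)\}$\\
\hline
\end{tabular}
\end{center}
The central limit theorem in the first row is our main result, and it does not require normality. Compared with \cite[Proposition 1]{CLLR}, it allows the number of changes to be of any order $o(n)$, it holds for all innovations of finite variance, and its variance is the Gaussian information bound. The same theorem covers $o(\sqrt n)$ changes in arbitrary positions, which is the regime of \cite{GKLS}.

Section \ref{sec:rho} defines the estimators and gives their asymptotic properties. Section \ref{sec:opt} shows that our conditions on the segment lengths are sharp. Section \ref{sec:seg} deals with the number and the locations of the change-points. All proofs are in the Appendix.

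\section{Robust and efficient estimation of $\rs$}\label{sec:rho}

\subsection{Segments of diverging length}

If the mean were known, least squares would solve $\sum_i(\eta_i-\rho\eta_{i-1})\eta_{i-1}=0$. We replace the two factors by bounded statistics, the first looking forward in time and the second backward. Let $L=L_n$ be a positive integer, and put $\psi(x)=L\tanh(x/L)$ and $w_i(\rho)=y_i-\rho y_{i-1}$. Define
\begin{gather*}
F_i(\rho)=\frac1L\sum_{k=i+1}^{i+L}\psi\big(w_i(\rho)-w_k(\rho)\big),\\
Q_i=\psi\Big(y_i-\frac1L\sum_{j=1}^Ly_{i-j}\Big),\qquad P_i=Q_{i-1}-\frac1L\sum_{j=1}^LQ_{i-1-j},
\end{gather*}
and $S_n(\rho)=\sum_{i\in I}F_i(\rho)P_i$, where $I=\{2L+1,\dots,n-L\}$.

The variables $F_i(\rs)$ and $P_i$ are independent. The first is centered if $b_i=\dots=b_{i+L}=0$, and the second is centered if $b_{i-2L}=\dots=b_{i-1}=0$. A single jump cannot violate both conditions. It therefore leaves $\E[F_i(\rs)P_i]$ exactly equal to zero, whatever its size and position.

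With $\Gamma_n=[-1,1]\cap n^{-1/2}\Z$, our estimator is
\begin{equation}\label{eq:est}
\widehat\rho_n=\rho_n^\circ+\frac{S_n(\rho^\circ_n)}{\sum_{i\in I}P_i^2},\qquad\text{where}\quad \rho^\circ_n\in\argmin_{\rho\in\Gamma_n}|S_n(\rho)|
\end{equation}
and $0/0=0$.

\begin{prop}\label{prop:clt}
Fix the law of $\epsilon_0$ and $r<1$. For each $n$, let $y_0,\dots,y_n$ satisfy \eqref{eq:model}, where $\rs\in[-r,r]$ and $\mu$ may depend on $n$. Assume that
\begin{equation}\label{eq:cond}
L\to\infty,\qquad L^3\,(m(\mu)+1)=o(n),\qquad L^3\,s_{3L+1}(\mu)=o(\sqrt n).
\end{equation}
Then
\[
\sqrt{\frac{n}{1-\rho^{\star2}}}\;(\widehat\rho_n-\rs)\stackrel{d}{\longrightarrow}\N(0,1),\quad\text{as } n\to\infty.
\]
In particular, if $L\to\infty$, the convergence is uniform over $|\rs|\le r$ and
\begin{itemize}
\item[(a)] $\mu\in\M_n(\ell_n)$, provided that $\ell_n\le n$ and $L^3=o(\ell_n)$;
\item[(b)] $\mu\in\M_n(1,m_n)$, provided that $L^3(m_n+1)=o(\sqrt n)$.
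\end{itemize}
\end{prop}

Proposition \ref{prop:clt} is proved in Section \ref{app:clt}.

\begin{remark}
A suitable $L$ exists for every $\ell_n\to\infty$ in (a), and for every $m_n=o(\sqrt n)$ in (b). In the framework of \cite{CLLR}, any $L\to\infty$ with $L=o(n^{1/3})$ can be used. The limit law involves neither $\mu$ nor the law of the innovations, so confidence intervals and tests follow at once.
\end{remark}

\begin{remark}
Centering each segment at its sample mean does not give this result, even if the change-points are known. It creates a bias of order $m/n$, which is familiar in dynamic panel models \cite{Nickell}. Our estimating function is inspired by the remedies found for those models: lagged instruments \cite{AH}, forward deviations \cite{AB}, and instruments in backward deviations \cite{Hayakawa}. In a panel the boundaries between individuals are known. Here they are not, and $F_i$ and $P_i$ are designed so that windows crossing a boundary can be kept. The grid in \eqref{eq:est} is Le Cam's discretization for one-step estimators \cite[Section 5.7]{vdV}.
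\end{remark}

\subsection{Segments of bounded length}

From now on the innovations are Gaussian. We write $\theta=(\rho,\sigma^2)$, and we denote by $\PP_{\theta,\mu}=\N(\mu,\Sigma_\theta)$ the law of $y=(y_0,\dots,y_n)'$. Let $\Theta$ be a compact subset of $(-1,1)\times(0,\infty)$ with non-empty interior. We say that $X_n=O_P(r_n)$ \emph{uniformly on} a class $\M_n$ if
\[
\lim_{x\to\infty}\limsup_{n\to\infty}\sup_{\theta\in\Theta,\,\mu\in\M_n}\PP_{\theta,\mu}(|X_n|>xr_n)=0.
\]
Let $d_i=y_i-y_{i-1}$. For $k\ge1$,
\begin{equation}\label{eq:beta}
\beta_k=\beta_k(\theta):=-\Cov(d_i,d_{i+k})=\sigma^2\,\frac{1-\rho}{1+\rho}\,\rho^{k-1}.
\end{equation}
Fix an integer $J$ and put $N=n-2$. For $k=1,2$, define
\[
A_k^\pm(t)=\frac1N\sum_{i=1}^N\cos\big(t(d_i\pm d_{i+k})\big),\qquad
\check\beta_k=\frac1{2\hat t_k^{\,2}}\log\frac{A_k^+(\hat t_k)}{A_k^-(\hat t_k)},
\]
where $\hat t_k$ maximizes $A_k^+$ over $\{1,\dots,J\}$. When $b_ib_{i+k}=0$ for all $i$, the jumps multiply $\E A_k^+(t)$ and $\E A_k^-(t)$ by the same factor, which cancels in the ratio. In view of \eqref{eq:beta}, we set
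\begin{equation}\label{eq:check}
\check\rho_n=\frac{\check\beta_2}{\check\beta_1},\qquad \check\sigma_n^2=\check\beta_1\frac{1+\check\rho_n}{1-\check\rho_n},\qquad\check\theta_n=(\check\rho_n,\check\sigma_n^2).
\end{equation}
If these formulas do not define a point of $(-1,1)\times(0,\infty)$, we take $\check\theta_n=(0,1)$.

\begin{prop}\label{prop:three}
With $J=3$, we have $\|\check\theta_n-\theta\|=O_P(n^{-1/2})$ uniformly on $\M_n(3)$.
\end{prop}

The proof is in Section \ref{app:three}.

\begin{remark}
The relation $b_ib_{i+k}=0$ is also the source of unbiasedness in \cite{HNX,LHNXD}. It makes $-N^{-1}\sum_id_id_{i+k}$ unbiased for $\beta_k$, which yields the rate $n^{-1/2}$ when $\sum_ib_i^2=O(n)$. The point of Proposition \ref{prop:three} is that no such condition is needed.
\end{remark}

\section{Optimality of the conditions on the segment lengths}\label{sec:opt}

We first show that the assumption $\ell_n\to\infty$ cannot be removed from Proposition \ref{prop:clt}(a), even when the variance is known.

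\begin{prop}\label{prop:noeff}
Fix $\ell\ge1$, $\sigma^2>0$ and $|\rho_0|<1$. There is no sequence of estimators $T_n$ such that
\[
\sqrt n\,(T_n-\rho_n)\stackrel{d}{\longrightarrow}\N(0,1-\rho_0^2)\quad\text{under }\PP_{(\rho_n,\sigma^2),\mu^{(n)}}
\]
for all sequences $\rho_n\to\rho_0$ and $\mu^{(n)}\in\M_n(\ell)$.
\end{prop}

We next consider rates. We call $r_n$ the \emph{minimax rate} on $\M_n$ if some estimator satisfies $T_n-\rho=O_P(r_n)$ uniformly on $\M_n$ and if, for some $x>0$,
\[
\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{\theta\in\Theta,\,\mu\in\M_n}\PP_{\theta,\mu}(|T_n-\rho|\ge xr_n)\ge\frac14,
\]
where the infimum is over all estimators.

\begin{prop}\label{prop:minimax}
Let $0<c<1/2$.
\begin{itemize}
\item[(i)] For fixed $\ell\ge3$, the minimax rate on $\M_n(\ell)$ is $n^{-1/2}$.
\item[(ii)] The minimax rate on $\M_n(2,cn)$ is $n^{-1/4}$.
\item[(iii)] For any sequence of integers $0\le m=m_n\le cn$, the minimax rate on $\M_n(1,m)$ is
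\[
r_{n,m}=\frac1{\sqrt n}+\frac{m}{n\log(e+m^2/n)}.
\]
\end{itemize}
In particular, the rate $n^{-1/2}$ is attainable on $\M_n(\ell)$ if and only if $\ell\ge3$.
\end{prop}

Propositions \ref{prop:noeff} and \ref{prop:minimax} are proved in Sections \ref{app:noeff} and \ref{app:minimax}.

\begin{remark}
The threshold $3$ comes from the identity $\Cov(\eta_0,\eta_h)=\sum_{k\ge1}\beta_k(k-|h|)_+$. The function $(k-|h|)_+$ is the autocovariance of a sum of random plateaus of length $k$. A mean with segments of length at least $\ell$ can thus imitate a small change in $\beta_\ell,\beta_{\ell+1},\dots$. Two coefficients are needed to determine $(\rho,\sigma^2)$, so both $\beta_1$ and $\beta_2$ must be unaffected.
\end{remark}

\begin{remark}
Comminges, Collier, Ndaoud and Tsybakov \cite{CCNT} found the rate $r_{n,m}$ for the variance of independent Gaussian noise with a sparse mean; see also \cite{KG}, and \cite{WYT} for correlated observations. The upper bound in (iii) adapts the characteristic function method of these papers. The additional step for the lower bound is a reduction of a change in $\rho$ to independent changes of variance. By (iii), the barrier $m\asymp\sqrt n$ is real when segments may be arbitrarily short, whereas by (i) it disappears once they have three points.
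\end{remark}

\section{Estimating the number and the locations of the change-points}\label{sec:seg}

The second stage of \cite{CLLR} plugs the estimated autocorrelation into a least-squares criterion, with $m$ fixed. Proposition \ref{prop:three} justifies plugging in for any method and any number of changes.

Let $\overline\theta_n$ be a point of $n^{-1/2}\Z^2\cap\big((-1,1)\times(0,\infty)\big)$ nearest to $\check\theta_n$, computed with $J=3$. Let $\mathcal T_n(y,\theta)$ be any measurable, possibly randomized, procedure taking the noise parameter as an input. Let $\mathcal E_n$ be a measurable set of outputs regarded as failures. This set may depend on the true mean and on the true parameter $\theta^\star$.

\begin{prop}\label{prop:plug}
Fix $\theta^\star$ and a sequence $\mu=\mu^{(n)}\in\M_n(3)$. Assume that
$\PP_{\theta_n,\mu}\big(\mathcal T_n(y,\theta_n)\in\mathcal E_n\big)\to0$
for every deterministic sequence $\theta_n=\theta^\star+O(n^{-1/2})$. Then
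\[
\PP_{\theta^\star,\mu}\big(\mathcal T_n(y,\overline\theta_n)\in\mathcal E_n\big)\longrightarrow0.
\]
\end{prop}

The assumption only concerns the procedure when it is given the correct parameter. No continuity in $\theta$ is required. Taking $\mathcal E_n=\{\widehat m\ne m(\mu)\}$ transfers the consistency of a selection criterion. Taking for $\mathcal E_n$ the outputs whose localization error exceeds $x_na_n$, with $x_n\to\infty$ arbitrary, transfers a rate $O_P(a_n)$.

Methods designed for independent noise can be used as well. The bounds on the spectral density of $(\eta_i)$ give
\begin{equation}\label{eq:spec}
\frac{\sigma^2}{4}\,\mathrm{Id}\preceq\Sigma_\theta\preceq\lambda(\theta)\,\mathrm{Id},\qquad\lambda(\theta)=\frac{\sigma^2}{(1-|\rho|)^2}.
\end{equation}
We may therefore define $z(\theta)=y+(\lambda(\theta)\mathrm{Id}-\Sigma_\theta)^{1/2}Z$, where $Z$ is a standard Gaussian vector independent of $y$.

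\begin{prop}\label{prop:iid}
Fix $\theta^\star$ and a sequence $\mu=\mu^{(n)}\in\M_n(3)$. Let $\mathcal S_n$ be a procedure such that, for every sequence $\lambda_n=\lambda(\theta^\star)+O(n^{-1/2})$, the probability of $\{\mathcal S_n(z,\lambda_n)\in\mathcal E_n\}$ tends to zero when $z\sim\N(\mu,\lambda_n\mathrm{Id})$. Then
\[
\PP_{\theta^\star,\mu}\big(\mathcal S_n(z(\overline\theta_n),\lambda(\overline\theta_n))\in\mathcal E_n\big)\longrightarrow0.
\]
\end{prop}

Both propositions are proved in Section \ref{app:plug}, by Le Cam's argument of discretization and contiguity.

\begin{remark}
Guarantees holding with probability tending to one under independent Gaussian noise, such as those of \cite{WYR,VFLR}, thus carry over to \eqref{eq:model}. The variance is replaced by $\lambda(\theta^\star)$, which is the long-run variance when $\rs\ge0$ and exceeds it otherwise. The series $z(\theta)$ has mean exactly $\mu$. It is therefore free of the artificial change-points that decorrelation creates and that \cite{CLLR} remove by post-processing.
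\end{remark}

\section{Conclusion}

The accuracy with which $\rs$ can be estimated is limited by short segments, and not by the number or the size of well-separated changes. Diverging segment lengths give the same limit law as least squares with a known mean. For Gaussian noise, three points per segment are necessary and sufficient for the parametric rate. Our results are asymptotic. We have not studied the finite-sample choice of $L$, or of the units in which $y$ is measured, on which both estimators depend. For $\ell=2$, we have determined the rate only when the bound on the number of changes is $cn$ with $0<c<1/2$.

\appendix

\section{Proofs}

The letter $C$ denotes constants that depend only on quantities fixed in the statement being proved, and never on $n$, $L$ or $\mu$. We write $\|\cdot\|_2$ for the $L^2$ norm of a random variable, and $\|\cdot\|$ for the Euclidean and operator norms.

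\subsection{Proof of Proposition \ref{prop:clt}}\label{app:clt}

Put $a_{ik}(\rho)=\mu_i-\mu_k-\rho(\mu_{i-1}-\mu_{k-1})$ and $\zeta_{ik}=\eta_{i-1}-\eta_{k-1}$. Then
\[
w_i(\rho)-w_k(\rho)=a_{ik}(\rho)+\epsilon_i-\epsilon_k+(\rs-\rho)\zeta_{ik}.
\]
Consequently
\begin{equation}\label{eq:decomp}
F_i(\rho)=\widetilde F_i(\rho)+(\rs-\rho)G_i(\rho),
\end{equation}
where
\begin{align*}
\widetilde F_i(\rho)&=\frac1L\sum_{k=i+1}^{i+L}\psi\big(a_{ik}(\rho)+\epsilon_i-\epsilon_k\big),\\
G_i(\rho)&=\frac1L\sum_{k=i+1}^{i+L}\zeta_{ik}\int_0^1\psi'\big(a_{ik}(\rho)+\epsilon_i-\epsilon_k+t(\rs-\rho)\zeta_{ik}\big)\,dt.
\end{align*}
Let $F_i^0$, $Q_i^0$ and $P_i^0$ be the values of $\widetilde F_i(\rho)$, $Q_i$ and $P_i$ when $\mu=0$. They do not depend on $\rho$. We have $\E F_i^0=0$, because $\psi$ is odd and $\epsilon_i-\epsilon_k$ is symmetric. We have $\E P_i^0=0$, because $(Q_i^0)$ is stationary.

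For $j=1,2$, let $D_j$ be the set of $i\in I$ such that at least $j$ of $b_{i-2L},\dots,b_{i+L}$ are nonzero. Then
\begin{equation}\label{eq:D}
|D_1|\le(3L+1)\,m(\mu),\qquad|D_2|\le(3L+1)\,s_{3L+1}(\mu).
\end{equation}
For $i\in I\setminus D_1$ we have $P_i=P_i^0$, and $a_{ik}(\rho)=0$ for $i<k\le i+L$.

We call a family $X_i=f_i(\eta)$ \emph{$\Lambda$-Lipschitz} if $|f_i(x)-f_i(x')|\le\sum_j\lambda_j|x_{i+j}-x'_{i+j}|$, where the weights $\lambda_j\ge0$ are finitely supported, do not depend on $i$, and have sum at most $\Lambda$.

The proof uses four lemmas. The last three are stated under the assumptions of Proposition \ref{prop:clt}, and suprema in $\rho$ are over $[-1,1]$.

\begin{lemma}\label{lem:var}
If $(X_i)_{i\in D}$ is a finite $\Lambda$-Lipschitz family, then
$\Var\big(\sum_{i\in D}X_i\big)\le\sigma^{\star2}\Lambda^2|D|/(1-|\rs|)^2$.
\end{lemma}

\begin{lemma}\label{lem:clean}
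We have $\|P_i^0-\eta_{i-1}\|_2=o(1)$ and $\big\|\sum_{i\in I}(F_i^0P_i^0-\epsilon_i\eta_{i-1})\big\|_2=o(\sqrt n)$.
\end{lemma}

\begin{lemma}\label{lem:jumps}
We have $\sup_\rho\big\|\sum_{i\in I}(\widetilde F_i(\rho)P_i-F_i^0P_i^0)\big\|_2=o(\sqrt n)$.
\end{lemma}

\begin{lemma}\label{lem:slope}
Both $\sup_\rho\big|\sum_{i\in I}(G_i(\rho)P_i-\eta_{i-1}^2)\big|$ and $\sum_{i\in I}(P_i^2-\eta_{i-1}^2)$ are $o_P(n)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:var}]
Replacing $\epsilon_k$ by an independent copy $\epsilon_k'$ changes the sum by at most $c_k|\epsilon_k-\epsilon_k'|$, where
\[
c_k=\sum_{i\in D}\ \sum_{j\ge k-i}\lambda_j|\rs|^{i+j-k}.
\]
Young's convolution inequality gives $\sum_kc_k^2\le|D|\Lambda^2/(1-|\rs|)^2$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM}, which extends to countably many variables by martingale convergence, bounds the variance by $\frac12\sum_kc_k^2\,\E(\epsilon_k-\epsilon'_k)^2=\sigma^{\star2}\sum_kc_k^2$.
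\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clean}]
Let $\omega(x)=|x|\min(1,|x|/L)$. Since $1-\psi'(x)=\tanh^2(x/L)$,
\begin{equation}\label{eq:psi}
0\le1-\psi'(x)\le\min(1,|x|/L),\qquad|\psi(x)-x|\le\omega(x).
\end{equation}
Consider all variables $X$ such that $|X|\le\sum_kc_k|\epsilon_k|$ for some constants $c_k\ge0$ with $\sum_kc_k\le C$. They satisfy $X^2\le C\sum_kc_k\epsilon_k^2$. As the $\epsilon_k^2$ are integrable and identically distributed, the variables $X^2$ are uniformly integrable. Hence
\begin{equation}\label{eq:ui}
\|\omega(X)\|_2=o(1)\quad\text{uniformly over such }X.
\end{equation}
Lemma \ref{lem:var} also gives
\begin{equation}\label{eq:avg}
\Big\|\frac1L\sum_{j\in D}\eta_j\Big\|_2\le CL^{-1/2}\quad\text{whenever }|D|\le L.
\end{equation}
By \eqref{eq:psi}--\eqref{eq:avg}, $\|Q_i^0-\eta_i\|_2=o(1)$. Using \eqref{eq:avg} again, we obtain the first assertion.

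For $k>i$, write $\psi(\epsilon_i-\epsilon_k)=\epsilon_i-\epsilon_k+e_{ik}$. Let $e_i=\E(e_{ik}\mid\epsilon_i)$, which does not depend on $k$. Then $\E e_i=0$, and $\|e_i\|_2\le\|e_{ik}\|_2=o(1)$ by \eqref{eq:ui}. The sum in the second assertion equals
\[
\sum_{i\in I}\Big\{\epsilon_i(P_i^0-\eta_{i-1})+e_iP_i^0\Big\}
+\sum_{k=1}^n\Big\{\frac1L\sum_{i\in I,\ k-L\le i<k}P_i^0\,(e_{ik}-e_i-\epsilon_k)\Big\}.
\]
In each sum, the terms in braces are martingale differences for the natural filtration of $(\epsilon_i)$. It thus suffices to show that their $L^2$ norms are uniformly $o(1)$. For $k>i$, the variable $P_i^0$ is independent of $(\epsilon_i,\epsilon_k)$, and $\|P^0_i\|_2\le C$. Together with the first assertion, this deals with the first sum and with the terms $P_i^0(e_{ik}-e_i)$. What remains has norm $\sigma^\star\|L^{-1}\sum_iP_i^0\|_2$, the sum having at most $L$ terms. This is $o(1)$ by the first assertion and \eqref{eq:avg}.
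\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jumps}]
Only the indices $i\in D_1$ contribute. The variable $\widetilde F_i(\rho)$ is a function of $\epsilon_i,\dots,\epsilon_{i+L}$, and $P_i$ is a function of $(\epsilon_j)_{j<i}$, so they are independent. In particular $\E[F_i^0P_i^0]=0$. If $i\notin D_2$, then either $b_i=\dots=b_{i+L}=0$ and $\widetilde F_i(\rho)=F_i^0$, or $b_{i-2L}=\dots=b_{i-1}=0$ and $P_i=P_i^0$. In both cases $\E[\widetilde F_i(\rho)P_i]=0$. Since $|\widetilde F_i|\le L$ and $|P_i|\le2L$, the expectation of the sum is at most $2L^2|D_2|$ in absolute value.

As $\psi$ is $1$-Lipschitz and $\epsilon_i=\eta_i-\rs\eta_{i-1}$, the families $(\widetilde F_i(\rho))$ and $(P_i)$ are $4$-Lipschitz for every $\mu$ and $\rho$. Their product is therefore $12L$-Lipschitz, and so is $(F_i^0P_i^0)$. By Lemma \ref{lem:var}, the variance of the sum is at most $CL^2|D_1|$. By \eqref{eq:D}, its $L^2$ norm is at most
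\[
CL^3s_{3L+1}(\mu)+C\{L^3m(\mu)\}^{1/2},
\]
which is $o(\sqrt n)$ by \eqref{eq:cond}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slope}]
Let $i\in I\setminus D_1$. Since $|\rs-\rho|\le2$, \eqref{eq:psi} gives
\[
\sup_\rho\Big|G_i(\rho)-\frac1L\sum_{k=i+1}^{i+L}\zeta_{ik}\Big|\le\frac1L\sum_{k=i+1}^{i+L}\omega\big(|\epsilon_i-\epsilon_k|+2|\zeta_{ik}|\big).
\]
By \eqref{eq:ui} and \eqref{eq:avg}, $\|\sup_\rho|G_i(\rho)-\eta_{i-1}|\,\|_2=o(1)$. Lemma \ref{lem:clean} and the Cauchy--Schwarz inequality then show that $\E\sup_\rho|G_i(\rho)P_i-\eta_{i-1}^2|$ and $\E|P_i^2-\eta_{i-1}^2|$ are $o(1)$, uniformly in such $i$.

For $i\in D_1$ both expectations are at most $CL^2$, because $|G_i(\rho)|\le L^{-1}\sum_k|\zeta_{ik}|$ and $|P_i|\le2L$. Finally $L^2|D_1|=o(n)$ by \eqref{eq:cond} and \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clt}]
Arguing along subsequences, we may assume that $\rs$ converges to some $\rho_\infty$. Put $\gamma=\sigma^{\star2}/(1-\rho_\infty^2)$ and $Z_n=n^{-1/2}\sum_{i\in I}\epsilon_i\eta_{i-1}$. We claim that
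\begin{equation}\label{eq:limits}
\frac1n\sum_{i\in I}\eta_{i-1}^2=\gamma+o_P(1),\qquad Z_n\stackrel{d}{\longrightarrow}\N(0,\sigma^{\star2}\gamma).
\end{equation}
If $\rs=\rho_\infty$, this follows from $|I|\sim n$, the ergodic theorem, and the central limit theorem for stationary ergodic square-integrable martingale differences \cite{Bill}. Replacing $\rho_\infty$ by $\rs$ changes each $\eta_i$ by $o(1)$ in $L^2$. It therefore changes the average in \eqref{eq:limits} by $o(1)$ in $L^1$ and, by orthogonality, $Z_n$ by $o(1)$ in $L^2$. This proves the claim.

Let $x(\rho)=\sqrt n(\rho-\rs)$ and $R_n(\rho)=n^{-1/2}\sum_{i\in I}\widetilde F_i(\rho)P_i-Z_n$. Lemmas \ref{lem:clean} and \ref{lem:jumps} give $\sup_\rho\|R_n(\rho)\|_2\to0$. The points $x(\rho)$, $\rho\in\Gamma_n$, have unit spacing, so
\[
\E\max_{\rho\in\Gamma_n}\frac{R_n(\rho)^2}{(1+|x(\rho)|)^2}\le\sum_{\rho\in\Gamma_n}\frac{\E R_n(\rho)^2}{(1+|x(\rho)|)^2}\longrightarrow0.
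\]
Combining this with \eqref{eq:decomp}, Lemma \ref{lem:slope} and \eqref{eq:limits}, we get
\begin{equation}\label{eq:lin}
\max_{\rho\in\Gamma_n}\frac{|n^{-1/2}S_n(\rho)-Z_n+\gamma x(\rho)|}{1+|x(\rho)|}=o_P(1).
\end{equation}
Some grid point satisfies $|x(\rho)|\le1$, so the minimum value $n^{-1/2}|S_n(\rho_n^\circ)|$ is $O_P(1)$. Applying \eqref{eq:lin} at $\rho_n^\circ$ gives $(\gamma-o_P(1))|x(\rho^\circ_n)|\le O_P(1)$, hence $x(\rho_n^\circ)=O_P(1)$. By \eqref{eq:lin} and Lemma \ref{lem:slope},
\[
\sqrt n(\widehat\rho_n-\rs)=x(\rho_n^\circ)+\frac{Z_n-\gamma x(\rho_n^\circ)+o_P(1)}{\gamma+o_P(1)}=\frac{Z_n}\gamma+o_P(1).
\]
The limit law is $\N(0,\sigma^{\star2}/\gamma)=\N(0,1-\rho_\infty^2)$, as required.

In case (a), $m(\mu)+1\le3n/\ell_n$, and $s_{3L+1}(\mu)=0$ for large $n$. In case (b), $s_{3L+1}(\mu)\le m_n$. In both cases \eqref{eq:cond} holds along every sequence in the class, which gives uniformity.
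\end{proof}

\subsection{Proof of Proposition \ref{prop:three}}\label{app:three}

We write $v_1=\Var(\eta_1-\eta_0)=2\sigma^2/(1+\rho)$ and $v_2=\Var(\eta_2-\eta_0)=2\sigma^2$.

\begin{lemma}\label{lem:fejer}
Let $g(t)=N^{-1}\sum_{i=1}^N\cos(tx_i)$, where at most $qN$ of the real numbers $x_i$ are nonzero. For every $t$, we have $\max_{1\le j\le J}g(jt)\ge1-q(1+1/J)$.
\end{lemma}

\begin{lemma}\label{lem:beta}
Let $k\in\{1,2\}$ and $2c(1+1/J)<1$. Then $\check\beta_k-\beta_k=O_P(n^{-1/2})$, uniformly on the class of $\mu$ such that $m(\mu)\le cn+1$ and $b_ib_{i+k}=0$ for all $i$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:fejer}]
The weights $p_j=\frac2J(1-\frac j{J+1})$, $1\le j\le J$, sum to one. The nonnegativity of the Fej\'er kernel means that $\sum_jp_j\cos(jx)\ge-1/J$ for all $x$. Hence $\sum_jp_jg(jt)\ge1-q-q/J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:beta}]
The variable $d_i\pm d_{i+k}$ is Gaussian with mean $b_i\pm b_{i+k}$ and variance $2(v_1\mp\beta_k)$. By assumption, $|b_i+b_{i+k}|=|b_i-b_{i+k}|$. Therefore
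\begin{equation}\label{eq:EA}
\alpha^\pm(t):=\E A_k^\pm(t)=e^{-t^2(v_1\mp\beta_k)}g_k(t),\qquad g_k(t)=\frac1N\sum_{i=1}^N\cos\big(t(b_i+b_{i+k})\big).
\end{equation}
It follows that $\beta_k=(2t^2)^{-1}\log(\alpha^+(t)/\alpha^-(t))$ whenever $g_k(t)>0$.

Let $W$ be the maximum of $|A_k^\pm(t)-\alpha^\pm(t)|$ over both signs and $t\in\{1,\dots,J\}$. By Lemma \ref{lem:var}, $\E W^2\le C/n$. For these $t$, the exponential factors in \eqref{eq:EA} are at most one and are bounded away from zero on $\Theta$. Lemma \ref{lem:fejer}, with $q=2(cn+1)/N$, thus gives $\max_t\alpha^+(t)\ge c_1$ for large $n$ and a constant $c_1>0$. If $W\le c_1/4$, then $\alpha^+(\hat t_k)\ge c_1/2$, so both $\alpha^\pm(\hat t_k)$ exceed a constant $c_2>0$. If moreover $W\le c_2/2$, then $|\check\beta_k-\beta_k|\le CW$, because the logarithm is Lipschitz on $[c_2/2,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
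On $\M_n(3)$ we have $m(\mu)\le n/3+1$, so Lemma \ref{lem:beta} applies for $k=1,2$ with $c=1/3$ and $J=3$. The map $(\beta_1,\beta_2)\mapsto\theta$ used in \eqref{eq:check} is smooth on the open set $\{|\beta_2|<\beta_1\}$. This set contains the compact image of $\Theta$ under \eqref{eq:beta}, and the result follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:noeff}}\label{app:noeff}

Let $\theta_j=(\rho_j,\sigma_j^2)$ for $j=0,1$. By the chain rule, the Kullback--Leibler divergence is, for every $\mu$,
\begin{equation}\label{eq:KL}
\KL(\PP_{\theta_0,\mu},\PP_{\theta_1,\mu})=\frac n2\Big\{\log\frac{\sigma_1^2}{\sigma_0^2}+\frac{\sigma_0^2}{\sigma_1^2}-1+\frac{\sigma_0^2(\rho_1-\rho_0)^2}{\sigma_1^2(1-\rho_0^2)}\Big\}+O(\|\theta_1-\theta_0\|^2)
\end{equation}
as $\theta_1\to\theta_0$. The remainder comes from $y_0$ and does not depend on $n$.

Take $\sigma_0=\sigma_1=\sigma$ and $\rho_1=\rho_0+n^{-1/2}$, and write $\Sigma_j=\Sigma_{\theta_j}$. Fix an integer $k\ge\ell$ with $k(1-\rho_0)>1$. For $1\le j\le\lfloor(n-1)/k\rfloor$, let $u_j\in\R^{n+1}$ be the indicator of $\{(j-1)k+1,\dots,jk\}$. Put $B=\sum_ju_ju_j'$ and $\tau=a/\sqrt n$, where $a>0$. A random mean with law $\N(0,\tau B)$ belongs to $\M_n(\ell)$ almost surely. Let
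\[
\mathbb Q_0=\N(0,\Sigma_0+\tau B),\qquad\mathbb Q_1=\N(0,\Sigma_1).
\]

Suppose that $T_n$ exists. Its convergence holds along every sequence of means, hence uniformly in $\mu$. So $\sqrt n(T_n-\rho_0)$ converges in law to $\N(j,1-\rho_0^2)$ under $\mathbb Q_j$. The divergence does not increase under measurable maps and is weakly lower semicontinuous. Therefore
\begin{equation}\label{eq:KLlow}
\liminf_{n\to\infty}2\KL(\mathbb Q_0,\mathbb Q_1)\ge\frac1{1-\rho_0^2}.
\end{equation}
On the other hand, the eigenvalues of $\Sigma_0^{-1}B$ lie in $[0,4k/\sigma^2]$ by \eqref{eq:spec}. Using $\log(1+x)\ge x-x^2/2$ for $x\ge0$, we obtain
\begin{align*}
2\KL(\mathbb Q_0,\mathbb Q_1)&=2\KL(\PP_{\theta_0,0},\PP_{\theta_1,0})+\tau\tr(\Sigma_1^{-1}B)-\log\det(\mathrm{Id}+\tau\Sigma_0^{-1}B)\\
&\le2\KL(\PP_{\theta_0,0},\PP_{\theta_1,0})+\tau\sum_ju_j'(\Sigma_1^{-1}-\Sigma_0^{-1})u_j+Ca^2,
\end{align*}
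where $C$ does not depend on $a$. The formula $\sigma^2x'\Sigma_\theta^{-1}x=(1-\rho^2)x_0^2+\sum_{i=1}^n(x_i-\rho x_{i-1})^2$ gives $\sigma^2u_j'\Sigma_\theta^{-1}u_j=k(1-\rho)^2+2\rho$. With \eqref{eq:KL}, this yields
\[
\limsup_{n\to\infty}2\KL(\mathbb Q_0,\mathbb Q_1)\le\frac1{1-\rho_0^2}-2a\,\frac{k(1-\rho_0)-1}{k\sigma^2}+Ca^2.
\]
For small $a$, this contradicts \eqref{eq:KLlow}.\qed

\subsection{Proof of Proposition \ref{prop:minimax}}\label{app:minimax}

We first set up the lower bounds. For $k\ge1$ and $1-k\le i\le n$, let $\one_{ik}\in\R^{n+1}$ be the indicator of $\{i,\dots,i+k-1\}\cap\{0,\dots,n\}$. Its jumps can only be at $i$ and $i+k$. The matrix $V_k=\sum_i\one_{ik}\one_{ik}'$ has entry $(k-|h|)_+$ at lag $h$, so $\|V_k\|\le k^2$. Since $\sum_{k\ge1}\rho^{k-1}(k-|h|)_+=\rho^{|h|}/(1-\rho)^2$, we have
\[
\Sigma_\theta=\sum_{k\ge1}\beta_k(\theta)V_k.
\]
Fix an interior point $\theta_0=(\rho_0,\sigma_0^2)$ of $\Theta$. Let $\theta_1=(\rho_0+\delta,\sigma_1^2)$, where $\sigma_1^2$ is determined by $\beta_1(\theta_1)=\beta_1(\theta_0)$. For small $\delta>0$ we have $\theta_1\in\Theta$. Let $a_k^{(0)}$ and $a_k^{(1)}$ be the positive and negative parts of
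\[
\beta_k(\theta_1)-\beta_k(\theta_0)=\beta_1(\theta_0)\{(\rho_0+\delta)^{k-1}-\rho_0^{k-1}\}.
\]
For $j=0,1$ and small $\delta$,
\begin{equation}\label{eq:common}
a_1^{(j)}=0,\qquad\sum_kk^5a_k^{(j)}\le C\delta,\qquad\Sigma:=\Sigma_{\theta_j}+\sum_ka_k^{(j)}V_k\ \text{ does not depend on }j.
\end{equation}
By \eqref{eq:spec}, $\Sigma\succeq(\sigma_0^2/4)\,\mathrm{Id}$.

We say that $\delta$ is \emph{hidden by} $\M_n$ if there are priors $\pi_0,\pi_1$ on $\mu$ such that $\pi_j(\M_n)\ge7/8$ and the mixtures $\mathbb Q_j=\int\PP_{\theta_j,\mu}\,\pi_j(d\mu)$ are within $1/4$ in total variation. Any estimator then has an error of at least $\delta/2$ with probability at least $3/8$ under one of the $\mathbb Q_j$. Hence
\begin{equation}\label{eq:two}
\sup_{\theta\in\Theta,\,\mu\in\M_n}\PP_{\theta,\mu}(|T_n-\rho|\ge\delta/2)\ge\tfrac38-\tfrac18=\tfrac14.
\end{equation}
This is the method of two fuzzy hypotheses. We refer to \cite[Chapter 2]{Tsy} for it and for the standard inequalities between divergences used below.

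\begin{lemma}\label{lem:up2}
Some estimator satisfies $T_n-\rho=O_P(n^{-1/4})$ uniformly on $\M_n(2,cn)$.
\end{lemma}

\begin{lemma}\label{lem:up1}
If $m\le cn$, some estimator satisfies $T_n-\rho=O_P(r_{n,m})$ uniformly on $\M_n(1,m)$.
\end{lemma}

\begin{lemma}\label{lem:low2}
For a small enough constant $x>0$, $\delta=xn^{-1/4}$ is hidden by $\M_n(2,cn)$.
\end{lemma}

\begin{lemma}\label{lem:scalar}
Let $K\ge1$ be an integer and $0\le u\le1/(32K)$. There are probability measures $\nu$ and $\widetilde\nu$ on $\R$, each with mass at most $40Ku$ outside $\{0\}$, such that the densities $f$ of $\N(0,1)*\nu$ and $\widetilde f$ of $\N(0,1-u)*\widetilde\nu$ satisfy
\[
\int\big(f^{1/2}-\widetilde f^{\,1/2}\big)^2\le Cu^24^{-K},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{lemma}\label{lem:low1}
Let $1\le m\le n$ and $K=\lceil\log(e+m^2/n)\rceil$. For a small enough constant $x>0$, $\delta=xm/(nK)$ is hidden by $\M_n(1,m)$.
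\end{lemma}

In the next two proofs, $J$ is fixed so that $2c(1+1/J)<1$, and
\[
B_k(t)=\frac1N\sum_{i=1}^N\cos\big(t(y_{i+k-1}-y_{i-1})\big),\qquad k=1,2.
\]
Estimators are set to zero when their defining formula is meaningless.

\begin{proof}[Proof of Lemma \ref{lem:up2}]
Let $z=e^{-v_1/2}$ and $g=N^{-1}\sum_{i=1}^N\cos b_i\le1$, so that $\E B_1(1)=zg$. Since $b_ib_{i+1}=0$, we have $\cos(b_i+b_{i+1})=\cos b_i+\cos b_{i+1}-1$. By \eqref{eq:EA},
\[
e^{-\beta_1}\E A_1^+(1)=z^2(2g-1)+O(1/n).
\]
Lemmas \ref{lem:var} and \ref{lem:beta} therefore give, uniformly,
\[
Y:=B_1(1)^2-e^{-\check\beta_1}A_1^+(1)=z^2(1-g)^2+O_P(n^{-1/2}).
\]
As $|\sqrt{Y_+}-z(1-g)|\le|Y-z^2(1-g)^2|^{1/2}$, the statistic $\hat z=B_1(1)+\sqrt{Y_+}$ equals $z+O_P(n^{-1/4})$. Now $\rho=1+\beta_1/\log z$, and $z$ stays in a compact subset of $(0,1)$. We may thus take $T_n=1+\check\beta_1/\log\hat z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:up1}]
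As observed in \cite{CLLR}, $\rho=v_2/v_1-1$. It suffices to estimate $v_k$ for $k=1,2$. Let $t^2=a\log(e+m^2/n)$, where $a>0$ satisfies $aJ^2v_k\le1/2$ on $\Theta$. Put
\[
\hat v_k=\min_{1\le j\le J}\frac{-2}{(jt)^2}\log\big(B_k(jt)_+\big).
\]
We have $\E B_k(s)=e^{-v_ks^2/2}g(s)$, where $g$ is as in Lemma \ref{lem:fejer} with $q=2m/N$. Thus $g\le1$ and, for large $n$ and a constant $c_1>0$,
\[
\max_{1\le j\le J}g(jt)\ge1-\frac{2m}N\Big(1+\frac1J\Big)\ge c_1.
\]
Let $W=\max_j|e^{v_k(jt)^2/2}B_k(jt)-g(jt)|$. By Lemma \ref{lem:var},
\[
\E W\le Ct(e+m^2/n)^{1/4}n^{-1/2}\longrightarrow0.
\]
On the event $\{W\le c_1/2\}$, the two bounds on $g$ give
\[
-2W/t^2\le\hat v_k-v_k\le C(m/n+W)/t^2.
\]
Finally $t^2\ge a$, and $(e+s^2)^{1/4}\le C\{1+s/\log(e+s^2)\}$ for all $s\ge0$. With $s=m/\sqrt n$, this shows that $(m/n+\E W)/t^2\le Cr_{n,m}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:low2}]
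Let $\xi=(\xi_0,\dots,\xi_n)$ be independent Bernoulli variables with parameter $p=c/8$, and let $q=p(1-p)$. Put $U_i=\xi_i(1-\xi_{i-1})$ for $1\le i\le n$, and $U_i=q$ for all other integers $i$. Then $U_iU_{i+1}=0$ for $1\le i<n$, and $\E[U_iU_{i+k}]=q^2$ for all $i$ and all $k\ge2$. Let $\pi_j$ be the law of
\[
\mu=\frac1q\sum_{k\ge2}\sum_i\big(a_k^{(j)}\big)^{1/2}\,U_iU_{i+k}\,Z_{ik}\one_{ik},
\]
where the $Z_{ik}$ are standard Gaussian, independent of each other and of $\xi$. The series converges almost surely by \eqref{eq:common}. Jumps occur only at indices $1\le i\le n$ with $U_i=1$. Hence $\mu\in\M_n(2)$ and $\E\,m(\mu)\le cn/8$. By Markov's inequality, $\pi_j(\M_n(2,cn))\ge7/8$.

Given $\xi$, the law of $y$ under $\mathbb Q_j$ is $\N(0,\Sigma+E_\xi)$, where
\[
E_\xi=\sum_{k\ge2}a_k^{(j)}\sum_i\big(q^{-2}U_iU_{i+k}-1\big)\one_{ik}\one_{ik}'.
\]
This matrix has mean zero, and $\|E_\xi\|\le q^{-2}\sum_ka_k^{(j)}k^2\le C\delta$. Changing one coordinate of $\xi$ affects at most four terms for each $k$. It thus changes $E_\xi$ by at most $4q^{-2}\sum_kka_k^{(j)}\le C\delta$ in trace norm. The matrix $H_\xi=\Sigma^{-1/2}E_\xi\Sigma^{-1/2}$ has the same three properties.

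Let $\xi'$ be an independent copy of $\xi$. For small $\delta$, Gaussian integration gives
\[
1+\chi^2\big(\mathbb Q_j,\N(0,\Sigma)\big)=\E\det(\mathrm{Id}-H_\xi H_{\xi'})^{-1/2}\le e^{Cn\delta^4}\,\E\exp\big\{\tfrac12\tr(H_\xi H_{\xi'})\big\}.
\]
The inequality uses $-\log\det(\mathrm{Id}-M)=\sum_{l\ge1}\tr(M^l)/l\le\tr M+(n+1)\|M\|^2$, valid for $\|M\|\le1/2$.

Given $\xi'$, the trace is a centered function of $n+1$ independent variables, and changing one of them changes it by at most $C\delta^2$. A centered function $X$ of independent variables with differences bounded by $c_i$ satisfies $\E e^{X}\le\exp(\sum_ic_i^2/8)$ \cite[Section 6.1]{BLM}. Hence $\chi^2(\mathbb Q_j,\N(0,\Sigma))\le e^{Cn\delta^4}-1=e^{Cx^4}-1$. For small $x$, both $\mathbb Q_0$ and $\mathbb Q_1$ are within $1/8$ of $\N(0,\Sigma)$ in total variation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scalar}]
We use moment matching. Let $x_j=j/(2\sqrt K)$ for $1\le j\le K$, and let $l_j(z)=\prod_{i\ne j}(x_i^2-z)/(x_i^2-x_j^2)$ be the Lagrange polynomials for the nodes $x_j^2$. We have
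\[
|l_j(0)|=\frac{2\,K!^2}{(K-j)!\,(K+j)!}\le2,\qquad|l_j(-z)|\le2\prod_{i=1}^K\Big(1+\frac{4Kz}{i^2}\Big)\le2e^{8Kz}\quad(z\ge0).
\]
Let $Z$ be standard Gaussian and let $\mathrm D_x$ be the Dirac mass at $x$. Define
\[
\kappa_j=x_j^{-2}\,\E\big[uZ^2l_j(-uZ^2)\big],\qquad\kappa=\sum_{j=1}^K\kappa_j\big(\tfrac12\mathrm D_{x_j}+\tfrac12\mathrm D_{-x_j}-\mathrm D_0\big).
\]
Since $8Ku\le1/4$ and $\E[Z^2e^{Z^2/4}]=2^{3/2}$, we get $\sum_j|\kappa_j|\le8Ku\,2^{3/2}\pi^2/6\le40Ku$. The signed measure $\kappa$ is symmetric and has total mass zero. Its positive and negative parts $\kappa^\pm$ thus have a common mass $a\le40Ku$. Interpolation is exact for polynomials of degree less than $K$, so
\begin{equation}\label{eq:mom}
M_{2k}:=\int x^{2k}\,\kappa(dx)=\E\big[uZ^2(-uZ^2)^{k-1}\big]=-(-u)^k\,\E Z^{2k},\qquad1\le k\le K.
\end{equation}
For every $k\ge1$ we also have $|M_{2k}|\le40Ku\,(K/4)^k$.

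Set
\[
\nu=\frac{\mathrm D_0+\kappa^-}{1+a},\qquad\widetilde\nu=\frac{\mathrm D_0+\kappa^+*\N(0,u)}{1+a}.
\]
Let $\varphi_v$ be the density of $\N(0,v)$. Then $f\ge\varphi_1/(1+a)$, and $(1+a)(\widetilde f-f)$ equals $\Delta:=\varphi_{1-u}-\varphi_1+\kappa*\varphi_1$. Hence the integral to be bounded is at most $\int(\widetilde f-f)^2/f\le\int\Delta^2/\varphi_1$.

Let $H_k$ be the monic Hermite polynomials, which satisfy $\int H_k^2\varphi_1=k!$. We have $\E H_k(x+Z)=x^k$ and $\E H_{2k}(\sqrt{1-u}\,Z)=(-u)^k\E Z^{2k}$. The function $\Delta$ is even and integrates to zero. Parseval's identity and \eqref{eq:mom} give
\[
\int\frac{\Delta^2}{\varphi_1}=\sum_{k>K}\frac{\{(-u)^k\E Z^{2k}+M_{2k}\}^2}{(2k)!}\le2\sum_{k>K}\big\{u^{2k}+(40Ku)^28^{-k}\big\}\le Cu^24^{-K}.
\]
Here we used $(\E Z^{2k})^2\le(2k)!$, and $(K/4)^{2k}/(2k)!\le(e/8)^{2k}\le8^{-k}$ for $k>K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:low1}]
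Let $\tau_k=\sigma_0^2/(8k^4)$. Since $\sum_k\tau_kk^2\le\sigma_0^2/4$, the matrix $R=\Sigma-\sum_k\tau_kV_k$ is positive semidefinite. Put $u_k=(a_k^{(0)}+a_k^{(1)})/\tau_k$. By \eqref{eq:common}, $\sum_kku_k\le C\delta$. As $K\delta\le x$, we have $u_k\le1/(32K)$ for all $k$ when $x$ is small.

By \eqref{eq:common} again, $\Sigma_{\theta_j}=R+\sum_k(\tau_k-a_k^{(j)})V_k$. Under $\theta_j$, the noise can therefore be represented as
\[
\eta=\eta'+\sum_{k\ge1}\sum_i\sqrt{\tau_k}\,Z_{ik}\one_{ik},\qquad\eta'\sim\N(0,R),\quad Z_{ik}\sim\N\big(0,1-a_k^{(j)}/\tau_k\big),
\]
with all variables independent. For each $k$, the variance of $Z_{ik}$ is $1$ under one hypothesis and $1-u_k$ under the other. Apply Lemma \ref{lem:scalar} with $u=u_k$. Draw independent variables $X_{ik}$, independent of the noise, with law $\nu$ under the former hypothesis and $\widetilde\nu$ under the latter. Let $\pi_j$ be the law of $\mu=\sum_{k,i}\sqrt{\tau_k}X_{ik}\one_{ik}$ under hypothesis $j$.

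For each $k$ there are $n+k$ indices $i$, and each nonzero $X_{ik}$ creates at most two jumps. Hence
\[
\E\,m(\mu)\le80K\sum_k(n+k)u_k\le CnK\delta=Cxm.
\]
The same bound shows that the sum defining $\mu$ has finitely many nonzero terms almost surely. By Markov's inequality, $\pi_j(\M_n(1,m))\ge7/8$ for small $x$.

Under both hypotheses, $y$ is the same function of the independent variables $\eta'$ and $Z_{ik}+X_{ik}$. The squared Hellinger distance is subadditive over products and does not increase under measurable maps. Between $\mathbb Q_0$ and $\mathbb Q_1$, it is thus at most
\[
C4^{-K}\sum_k(n+k)u_k^2\le Cn\delta^24^{-K}\le Cx^2\,\frac{m^2/n}{e+m^2/n}\le Cx^2.
\]
For small $x$, the total variation distance is at most $1/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minimax}]
The upper bounds are Proposition \ref{prop:three} and Lemmas \ref{lem:up2} and \ref{lem:up1}. Every class contains $\mu=0$. By \eqref{eq:KL} and Pinsker's inequality, it therefore hides $\delta=xn^{-1/2}$ for small $x$. With \eqref{eq:two}, this gives the lower bound in (i), and the lower bound $n^{-1/2}$ in (iii). Lemma \ref{lem:low2} gives the lower bound in (ii). Lemma \ref{lem:low1} gives the second term of $r_{n,m}$, since $K\le2\log(e+m^2/n)$. Using the larger of the two bounds for each $n$ completes (iii).
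\end{proof}

\subsection{Proofs of Propositions \ref{prop:plug} and \ref{prop:iid}}\label{app:plug}

\begin{proof}[Proof of Proposition \ref{prop:plug}]
Fix $x\ge1$, and let $\mathcal G_n$ be the set of points of $n^{-1/2}\Z^2$ within distance $x/\sqrt n$ of $\theta^\star$. It has at most $(2x+1)^2$ elements, all in the parameter space for large $n$. Let $E_{n,\theta}=\{\mathcal T_n(y,\theta)\in\mathcal E_n\}$. Applying the assumption to a maximizing sequence gives
\[
\varepsilon_n:=\max_{\theta\in\mathcal G_n}\PP_{\theta,\mu}(E_{n,\theta})\longrightarrow0.
\]
By \eqref{eq:KL}, $\KL(\PP_{\theta^\star,\mu},\PP_{\theta,\mu})\le Cx^2$ for $\theta\in\mathcal G_n$ and large $n$. Independent randomization does not change this divergence. For any event $E$, restricting two laws $\PP$ and $\mathbb Q$ to $\{E,E^c\}$ shows that $\PP(E)\log(1/\mathbb Q(E))\le\KL(\PP,\mathbb Q)+\log2$. Hence
\[
\PP_{\theta^\star,\mu}\big(\mathcal T_n(y,\overline\theta_n)\in\mathcal E_n\big)\le\PP_{\theta^\star,\mu}\big(\overline\theta_n\notin\mathcal G_n\big)+(2x+1)^2\,\frac{Cx^2+\log2}{\log(1/\varepsilon_n)}.
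\]
The last term vanishes as $n\to\infty$. By Proposition \ref{prop:three}, the upper limit of the other term tends to zero as $x\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iid}]
Under $\PP_{\theta,\mu}$, the vector $z(\theta)$ has law $\N(\mu,\lambda(\theta)\mathrm{Id})$. The function $\lambda$ is locally Lipschitz. The procedure $\mathcal T_n(y,\theta)=\mathcal S_n(z(\theta),\lambda(\theta))$ therefore satisfies the assumption of Proposition \ref{prop:plug}.
\end{proof}

\end{document}
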